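# On Local Grid Refinement for the Lattice Boltzmann Method: Stability, Conservation and Second Order Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use energy estimates to construct and analyze a coupling of fine and coarse lattices for the lattice Boltzmann method in two and three space dimensions. Each lattice has its own time step, and the collisions are not modified. The coupling is explicit and local, and it conserves mass and momentum. With collisions linearized at rest, it is energy stable for all relaxation rates in $[0,2]$. For the nonlinear scheme in diffusive scaling, we prove convergence to smooth periodic solutions of the incompressible Navier–Stokes equations, with order two for the velocity and order one for the pressure. The error constant does not depend on the shape of the refined region. We also show that conservative cell-centered couplings that stream each population with nonnegative coefficients cannot reproduce all linear flows.

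## 1. Introduction

Local grid refinement has been part of the lattice Boltzmann method for more than twenty-five years [1]. In the usual arrangement a fine lattice is embedded in one with twice the spacing, and takes two time steps for each coarse step. Populations that stream across the interface are supplied by a coupling rule.

Many rules are in use. Vertex-centered rules interpolate the populations and rescale their non-equilibrium parts [1, 2, 3]. Cell-centered rules split and merge populations conservatively [4, 5], and can be combined with interpolation in space and time [6]. Recently, Hosseini, Strässle and Karlin [7] constructed an exactly conservative coupling for a vectorial scheme and observed second order accuracy numerically.

The interface remains a source of instability and error. Lagrava et al. [3] found that their coupling needed a filter for stability at high Reynolds numbers, and cubic interpolation for accuracy. Astoul et al. [8] traced spurious noise to non-hydrodynamic modes at the interface. Competing rules are compared by numerical experiment [9].

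On a uniform lattice there is a rigorous theory. Collisions linearized at rest do not increase a weighted $L^2$ norm [10, 11], and from this Junk and Yang [12] proved second order convergence to periodic Navier–Stokes flows. Koike [13] obtained the same order for Stokes flow in a channel. For nonuniform meshes, Bellotti et al. [14] bound the difference between a multiresolution scheme and the uniform fine scheme, under assumptions on the scheme and the mesh. All of their levels take the finest time step. To our knowledge, convergence to the Navier–Stokes equations has not been proved, at any order, for a lattice Boltzmann method with local refinement in space and time.

The difficulty is to have stability and accuracy together. A conservative rule that only forms averages is linearly stable by Jensen's inequality, but we will see that it cannot reproduce all linear flows. Higher order interpolation gives up that stability argument.

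In this paper we construct a two-level coupling that has both properties. It applies to the D2Q9, D3Q19 and D3Q27 lattices, with single or multiple relaxation times. The refined region can have corners, staircase boundaries and any number of components, subject to a local condition that is met by adding a bounded number of layers of fine sites.

The analysis rests on three techniques. We

- **(T1)** let the lattices overlap, and weight the energy so that the overlap is counted once, as Kopriva, Nordström and Gassner do for overset domains [15];
- **(T2)** pair an interpolation with its adjoint, as at summation-by-parts interfaces [16], and return the part of the coarse data that the interpolation discards by anti-bounce-back [17]; and
- **(T3)** remove the interface error with a steady discrete corrector, in the manner of Wheeler's elliptic projection [18], which we estimate by a Korn inequality and Aubin–Nitsche duality [19].

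The return of the discarded part in (T2) is the new element of the scheme. Table 1 lists the results.

| Property | Collisions | Result |
|---|---|---|
| Conservation | Linear or nonlinear | Thm. 1 |
| Energy stability | Linearized, rates in $[0,2]$ | Thm. 2 |
| Exactness for linear flows | Linearized | Thm. 3 |
| Barrier for nonnegative couplings | Not involved | Thm. 4 |
| Second order convergence | Nonlinear, rates in $(0,2)$ | Thm. 5 |

*Table 1: Results for two-level lattice Boltzmann schemes*

## 2. A Conservative and Energy Stable Two-Level Scheme

We first describe the collisions and the lattices. We then define the coupling and derive its conservation and energy balances.

### 2.1. The Collisions

Let $d=2$ or $3$. The velocities $c\in\{-1,0,1\}^d$ of the three lattices include the unit vectors $\mathbf e_i$ and the sums $\mathbf e_i+\mathbf e_k$, $i\ne k$. Their weights $w_c=w_{-c}>0$ satisfy

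$$
\sum_c w_c=1,\quad \sum_c w_cc_ic_k=\tfrac13\delta_{ik},\quad 
\sum_c w_cc_ic_kc_lc_m=\tfrac19(\delta_{ik}\delta_{lm}+\delta_{il}\delta_{km}+\delta_{im}\delta_{kl}). \tag{1}
$$

We write the populations as $w_c(1+f_c)$, and set $(f,g)=\sum_c w_cf_cg_c$ and $|f|^2=(f,f)$. The density perturbation and momentum are $\rho=\sum_c w_cf_c$ and $j=\sum_c w_c\,c f_c$. The orthogonal projection onto the linear equilibria is $(Pf)_c=\rho+3c\cdot j$, and $P^\perp=I-P$. With $(Jf)_c=f_{-c}$, we call $f$ *even* if $Jf=f$ and *odd* if $Jf=-f$.

The collision on the lattice of spacing $\ell\in\{1,2\}$ is the standard one,

$$
\mathcal C_\ell(f)=K_\ell f+\Omega_\ell N(f),\quad K_\ell=I-\Omega_\ell,\quad 
N(f)=\frac{q(j)}{1+\rho},\quad q_c(j)=\tfrac92(c\cdot j)^2-\tfrac32|j|^2 . \tag{2}
$$

The relaxation matrix $\Omega_\ell$ is self-adjoint for $(\cdot,\cdot)$, commutes with $J$, and satisfies $\Omega_\ell P=0$. Its eigenvalues on the range of $P^\perp$ are the *rates*. The two lattices have the same viscosity $\nu=\tau/3$, which means that

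$$
\Omega_\ell(c\cdot Uc)=\omega_\ell\, c\cdot Uc,\qquad \omega_\ell=\frac{\ell}{\tau+\ell/2}, \tag{3}
$$

for every traceless matrix $U$. The BGK collision is $\Omega_\ell=\omega_\ell P^\perp$. Linearization at rest replaces $\mathcal C_\ell$ by $K_\ell$. We omit the subscript when the lattice is clear.

### 2.2. The Overlapping Lattices

Let $1/h$ be an even integer, and take all positions modulo $1/h$. The *sites* are $Y=(\mathbb Z+\frac12)^d$, and the coarse lattice is $(2\mathbb Z)^d$. A position $x$ corresponds to the point $hx$ of the unit torus $\mathbb T^d$.

The refined region is a set $A\subset Y$, with complement $B$. We call $A$ *admissible* if, for every velocity $c$, each site of $B$ belongs to a triple $\{y,y+c,y+2c\}\subset B$. We assume this throughout.

**Remark 1.** A union of convex patches whose periodic copies are all separated by at least three layers of sites is admissible. Any other set can be enlarged to an admissible one. Replace $B$ by the union of the translates of the Minkowski sum $\sum_c\{0,c\}$ that it contains. The sites removed from $B$ lie within a fixed distance of $A$.

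Each site $y$ lies inside a cube $Q(y)$ of the coarse lattice. The multilinear interpolation weights of its vertices $X$ are $\psi(X-y)$, where $\psi(x)=\prod_i(1-|x_i|/2)_+$. In each coordinate they are $\frac34$ and $\frac14$.

The *fine nodes* are the sites of $A$, with volume $V_y=1$ and spacing $\ell_y=1$. The *coarse nodes* have $\ell_X=2$, and are the points of the coarse lattice at which

$$
V_X=\sum_{y\in B}\psi(X-y) \tag{4}
$$

is positive. Every site thus contributes unit volume in total, which is (T1). A *state* assigns a vector $f(x)$ to each node, and its energy is

$$
\|f\|^2=h^d\sum_xV_x|f(x)|^2 . \tag{5}
$$

Note that $h^d\sum_xV_x=1$ and $V_x\ge4^{-d}$.

**Example 1.** Suppose that locally $A=\{y_1>1\}$. The coarse nodes with $X_1\le-2$ have the full volume $2^d$. Those with $X_1=0$ have $7/8$ of it. Those with $X_1=2$ lie in the refined region and have the remaining $1/8$.

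An *interface link* is a pair $b=(y,c)$ with $y\in A$ and $y-c\in B$. Admissibility implies $y-2c\in B$. We define

$$
\theta_b(X)=\tfrac12\{\psi(X-y+c)+\psi(X-y+2c)\},\qquad 
W_c(X)=\sum_{y:\ y,\,y+c,\,y+2c\in B}\psi(X-y). \tag{6}
$$

The weights $\theta_b$ form a probability distribution on the coarse nodes. We denote its mean, variance and covariance by $[\,\cdot\,]_b$, $\operatorname{Var}_b$ and $\operatorname{Cov}_b$.

**Lemma 1.** *(i) For each fixed $c$,*

$$
V_X=W_c(X)+2\sum_{b=(y,c)}\theta_b(X),\qquad W_{-c}(X+2c)=W_c(X). \tag{7}
$$

*(ii) Under $\theta_b$, the point $X+c$ has mean $y-c/2$ and covariance matrix $\Sigma_c=\frac34I+\frac14cc^T$.*

*(iii) If $y\in B$ and both $X$ and $X+2c$ are vertices of $Q(y)$, then $W_c(X)>0$.*

*Proof.* (i) A site of $B$ that does not occur in the sum for $W_c$ equals $y-c$ or $y-2c$ for exactly one interface link $(y,c)$, and every such link gives two such sites. The second identity follows by reversing the triples.

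(ii) The weights $\psi(\cdot-y)$ have mean $y$ and covariance $\frac34I$. The distribution $\theta_b$ is the average of two of these whose means differ by $c$.

(iii) The site $y$ belongs to a triple that starts at $y-kc$, with $k\in\{0,1,2\}$. Both $X-y$ and $X-y+2c$ lie in the convex set $(-2,2)^d$. Hence $\psi(X-y+kc)>0$. ∎

### 2.3. The Coupling

An asterisk denotes a post-collision value. Streaming on $A$ sets $f_c(y)=f^*_c(y-c)$ whenever $y$ and $y-c$ are in $A$. One *cycle* advances the state by two fine time steps as follows, with assignments made on every interface link $b=(y,c)$.

1. Collide at the coarse nodes. Set $m_b=[f^*_c]_b$ and $s_b=f_c(y)$.
2. Set $f_c(y)=\frac34s_b+\frac14m_b$. Collide and stream on $A$, and record the outgoing value $o_b^1=f^*_{-c}(y)$.
3. Set $f_c(y)=\frac14s_b+\frac34m_b$. Collide and stream on $A$, and record $o_b^2=f^*_{-c}(y)$.
4. Set $f_c(y)=m_b$. With $o_b=\frac12(o_b^1+o_b^2)$, stream on the coarse lattice by

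$$
V_Xf_{-c}(X)=W_c(X)f^*_{-c}(X+2c)+2\sum_{b=(y,c)}\theta_b(X)\big\{o_b+m_b-f^*_c(X)\big\}. \tag{8}
$$

Away from the interface, (8) is ordinary streaming. Interpolation in time and averaging over the substeps are familiar from adaptive mesh refinement [20]. The term $m_b-f_c^*(X)$ is (T2). It reflects the deviation of $f_c^*$ from its mean with a change of sign.

### 2.4. Conservation

Over one cycle, the link $b$ adds to the fine population $c$ the amount

$$
-s_b+(\tfrac34s_b+\tfrac14m_b)+(\tfrac14s_b+\tfrac34m_b)+m_b=2m_b .
$$

By (7), the coarse population $c$ loses the same amount through $b$. The fine population $-c$ loses $2o_b$, and (8) delivers $2o_b$ to the coarse lattice because the reflected term has zero mean. Since collisions preserve $\rho$ and $j$, we have

**Theorem 1.** *The cycle conserves the mass $\sum_xV_x\rho(x)$ and the momentum $\sum_xV_xj(x)$, with either nonlinear or linearized collisions.*

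### 2.5. The Energy Bound

We now follow $h^{-d}\|f\|^2$ through the operations other than collisions. By convexity, the link $b$ changes the fine energy by $w_c$ times

$$
-s_b^2+(\tfrac34s_b+\tfrac14m_b)^2+(\tfrac14s_b+\tfrac34m_b)^2+m_b^2-(o_b^1)^2-(o_b^2)^2\le 2m_b^2-2o_b^2 . \tag{9}
$$

By (7), the new value in (8) is a convex combination of the streamed value and the terms in braces. Also,

$$
[(o_b+m_b-f_c^*)^2]_b=o_b^2-m_b^2+[(f^*_c)^2]_b .
$$

Applying Jensen's inequality to (8), summing, and using (7) again gives

$$
\sum_XV_X|f(X)|^2\le\sum_XV_X|f^*(X)|^2+\sum_bw_c(2o_b^2-2m_b^2). \tag{10}
$$

The interface terms in (9) and (10) cancel. Finally, $|Kf|\le|f|$ when the rates lie in $[0,2]$. We have proved

**Theorem 2.** *Taken together, the operations of a cycle other than the collisions do not increase the energy (5). With linearized collisions and rates in $[0,2]$, the states after successive cycles satisfy $\|f^{n+1}\|\le\|f^n\|$.*

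In particular, the bound holds at zero viscosity.

## 3. The Steady Problem

The accuracy of the coupling is determined by its action on time-independent data. In this section we identify that action, test it on linear flows, and derive the two estimates needed for convergence. Constants $C$ are independent of $h$ and $A$, and $h$ is taken sufficiently small.

### 3.1. Steady Streaming

Let $T$ map post-collision values to pre-collision values by streaming on $A$, by $f_c(y)=m_b$ on interface links, and by (8) with $o_b=f^*_{-c}(y)$. A fixed point of $TK$ is a fixed point of the linearized cycle. We use the inner product

$$
\langle f,g\rangle=h^d\sum_x\frac{V_x}{\ell_x}(f(x),g(x)),
$$

whose norm is equivalent to (5).

An *ordinary link* with velocity $c$ joins nodes $x$ and $x'=x+\ell_xc$ of the same lattice. Its weight is $\kappa=1$ on the fine lattice and $\kappa=W_c(x)/2$ on the coarse one. Then

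$$
h^{-d}\langle Tf,g\rangle=\sum_{\rm ord}\kappa w_cf_c(x)g_c(x')
+\sum_bw_c\big\{[f_c]_b\,g_c(y)+f_{-c}(y)[g_{-c}]_b-\operatorname{Cov}_b(f_c,g_{-c})\big\}. \tag{11}
$$

It follows that $T^*=JTJ$. Both $T$ and $T^*$ preserve spatially constant states. By (7) and (11),

$$
\begin{aligned}
h^{-d}\{\langle f,f\rangle&+\langle g,g\rangle-2\langle Tf,g\rangle\}=\sum_{\rm ord}\kappa w_c\big(g_c(x')-f_c(x)\big)^2\\
&+\sum_bw_c\big\{(g_c(y)-[f_c]_b)^2+([g_{-c}]_b-f_{-c}(y))^2+\operatorname{Var}_b(f_c+g_{-c})\big\}.
\end{aligned} \tag{12}
$$

Taking $g=Tf$ shows that $T$ is a contraction for $\langle\cdot,\cdot\rangle$.

### 3.2. Linear Flows

We sample a smooth field $G=(G_c)$ at link midpoints, as in the Strang splitting interpretation of the method [21]. The samples and their streaming defect are

$$
G_c^\pm(x)=G_c(hx\pm h\ell_xc/2),\qquad \mathcal R(G)=G^--TG^+ . \tag{13}
$$

Ordinary links do not contribute to $\mathcal R(G)$. On an interface link $b=(y,c)$, the fine samples are taken at $\xi_b=h(y-c/2)$ and the coarse ones at $h(X+c)$. Smooth functions inside $[\,\cdot\,]_b$ and $\operatorname{Cov}_b$ are evaluated at the latter points. With $\epsilon_b(\phi)=[\phi]_b-\phi(\xi_b)$ and $G^e=G+JG$, (11) gives

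$$
\langle\mathcal R(G),g\rangle=h^d\sum_bw_c\big\{-\epsilon_b(G_c)g_c(y)+\epsilon_b(G_{-c})[g_{-c}]_b+\operatorname{Cov}_b(G^e_c,g_{-c})\big\}. \tag{14}
$$

For the rest of this subsection we use the unbounded lattices, with $h=1$. The linear flow $u_0+Ux$, with $U$ traceless, is represented by

$$
G_c(x)=\rho_0+3c\cdot(u_0+Ux)-3\tau\,c\cdot Uc .
$$

By (3), $KG^-=G^+$. The errors $\epsilon_b$ vanish by Lemma 1(ii), and $G^e$ is constant, so $\mathcal R(G)=0$. Therefore we have

**Theorem 3.** *For every incompressible linear flow and every admissible $A$, the state $G^-$ is a fixed point of the linearized cycle.*

This property cannot be obtained by averaging each population separately.

**Theorem 4.** *Let $A$ be finite and nonempty, and let the nodes have any positive volumes equal to $2^d$ outside a bounded set. Suppose that the population $c=\mathbf e_1$ is streamed by a finite range rule*

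$$
\frac{V_x}{\ell_x}f_c(x)=\sum_{x'}a(x,x')f^*_c(x'),\qquad a\ge0,\qquad \sum_{x'}a(x,x')=\sum_{x'}a(x',x)=\frac{V_x}{\ell_x},
$$

*that is ordinary streaming outside a bounded set. Then the rule cannot map $G^+$ to $G^-$ for both of the flows $x_2\mathbf e_1$ and $x_1\mathbf e_1-x_2\mathbf e_2$.*

*Proof.* Exactness for the first flow gives $\sum_{x'}a(x,x')(x_2'-x_2)=0$ for every $x$. Hence

$$
\sum_{x,x'}a(x,x')(x_2'-x_2)^2=\sum_{x,x'}a(x,x')(x_2'^2-x_2^2).
$$

Both sums have finitely many nonzero terms. Summed over a large box, the right side vanishes, since the marginals of $a$ agree and the inflow and outflow on each lattice line cancel. So $a(x,x')=0$ unless $x_2=x_2'$, and nothing passes between the two lattices.

Exactness for the second flow now gives $\sum_{x'\in A}a(x,x')(x_1'-x_1+1)=0$ for $x\in A$. Summing over $A$ shows that $A$ is empty, a contradiction. ∎

### 3.3. Coercivity

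To compare the two lattices we transfer a state to the uniform set $Y$. Let $\mu_y$ be the unit mass at the fine node $y$ if $y\in A$, and the distribution $\psi(\cdot-y)$ on the coarse nodes if $y\in B$. Then $\sum_y\mu_y(x)=V_x$. We define the *site field* and seminorm of $f$ by

$$
Z(y)=P\!\int f\,d\mu_y,\qquad 
|f|_1^2=h^d\sum_{y\in Y}\Big\{\int|f-Z(y)|^2d\mu_y+\sum_i|Z(y+\mathbf e_i)-Z(y)|^2\Big\}. \tag{15}
$$

With $\|Z\|^2=h^d\sum_y|Z(y)|^2$, we have

$$
\|Z\|\le\|f\|\le\|Z\|+|f|_1,\qquad \|P^\perp f\|+\|P^\perp T^*f\|+|JKf|_1\le C|f|_1 . \tag{16}
$$

The bound for $T^*$ holds because it is local and preserves constants.

Let $\mathcal H_0$ be the space of states with zero total mass and momentum. Their site fields have zero mean, so the discrete Poincaré inequality gives $h\|f\|\le C|f|_1$ on $\mathcal H_0$.

**Lemma 2.** *If the rates lie in $(0,2)$, then $|f|_1^2\le C\langle(I-TK)f,f\rangle$.*

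*Proof.* The quantity $2h^{-d}\langle(I-TK)f,f\rangle$ is the sum of $h^{-d}\{\langle f,f\rangle-\langle Kf,Kf\rangle\}$ and of (12) evaluated at $(Kf,f)$. The first part is a sum of positive definite forms in the values $P^\perp f(x)$. Let $\mathcal D_y$ be the sum of the terms in both parts that involve only nodes within maximum-norm distance ten of $y$.

Up to translation there are finitely many forms $\mathcal D_y$. A linear functional that vanishes on the null space of a nonnegative quadratic form in finitely many variables is bounded by a multiple of its square root. We therefore get uniform local estimates from the following two statements:

(a) If $\mathcal D_y=0$, then $Z_{\pm c}(y+c)=Z_{\pm c}(y)$ for every $c$.

(b) If also $Z(y\pm\mathbf e_i)=Z(y)$ for all $i$, then $f=Z(y)$ on the support of $\mu_y$.

Suppose $\mathcal D_y=0$. Near $y$ we then have $f=Pf=Kf$, and $f_{\pm c}$ agree at the ends of every ordinary link of positive weight and velocity $c$.

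Consider the multilinear interpolant of $f$ on $Q(y')$, where $y'\in B$ and $|y'-y|_\infty\le2$. By Lemma 1(iii), the edges of this cube show that $\rho$ is constant and $\partial_ij_i=0$. The diagonals show that $\partial_ij_k+\partial_kj_i=0$ on each two-dimensional face parallel to $\mathbf e_i,\mathbf e_k$. This expression is affine in the remaining coordinate, so it vanishes throughout the cube. Thus $j$ is an infinitesimal rigid motion on $Q(y')$, and the interpolants of $f_{\pm c}$ are constant there in the direction $c$.

Statement (a) is immediate if both sites are in $A$. If both are in $B$, it follows because the segment joining them lies in $Q(y)\cup Q(y+c)$, where the interpolant is continuous. Otherwise the sites form an interface link $b=(y',c')$ with $c'=\pm c$. Then (12) and the preceding case give

$$
Z_{\pm c}(y')=[f_{\pm c}]_b=\tfrac12\{Z_{\pm c}(y'-c')+Z_{\pm c}(y'-2c')\}=Z_{\pm c}(y'-c').
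$$

For (b), only $y\in B$ needs proof. For each $i$, one of $y\pm\mathbf e_i$ is in $B$. Its cube equals $Q(y)$ or shares a facet with it, and infinitesimal rigid motions that agree on a facet coincide. The hypothesis therefore gives $\partial_ij=0$ on $Q(y)$, and (b) follows.

Now write $Z=\rho+3c\cdot j$ on $Y$, for an arbitrary state. By (a), the norms of $\rho(y+c)-\rho(y)$ and $c\cdot(j(y+c)-j(y))$ are bounded by $C\langle(I-TK)f,f\rangle^{1/2}$. Let $\zeta_i$ be the Fourier symbol of the forward difference in the direction $\mathbf e_i$. The choice $c=\mathbf e_i$ controls $\zeta_i\hat\rho$ and $\zeta_i\hat j_i$. The choice $c=\mathbf e_i+\mathbf e_k$ controls $(\zeta_i+\zeta_k+\zeta_i\zeta_k)(\hat j_i+\hat j_k)$, and hence $\zeta_k\hat j_i+\zeta_i\hat j_k$. Considering which of $|\zeta_i|$ and $|\zeta_k|$ is larger gives the Korn inequality

$$
|\zeta_k\hat j_i|\le|\zeta_i\hat j_i|+|\zeta_k\hat j_k|+|\zeta_k\hat j_i+\zeta_i\hat j_k| .
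$$

This bounds the second term in (15). Statement (b) then bounds the first. ∎

### 3.4. The Interface Defect

For a smooth field $G$, let

$$
M_k(G)^2=h^d\sum_{y\in Y}\ \sup_{|\xi-hy|_\infty\le4h}|h^k\nabla^kG(\xi)|^2 .
$$

By Lemma 1(ii),

$$
\epsilon_b(\phi)=h^2L_c\phi(\xi_b)+O\big(h^3\sup|\nabla^3\phi|\big),\qquad L_c=\tfrac12\Sigma_c:\nabla^2, \tag{17}
$$

where the supremum is local. The operator $L_c=L_{-c}$ does not depend on the position of the link.

This allows us to convert interface sums into volume sums. Let $S(y,c)$ be defined for all sites and velocities, with $S(y-c,-c)=-S(y,c)$. Links interior to $A$ cancel in pairs, so

$$
\sum_bS(b)=\sum_{y\in A}\sum_cS(y,c)=\tfrac12\sum_{y\in A}\sum_c\{S(y,c)-S(y+c,c)\}. \tag{18}
$$

Because of (18), no regularity of the interface is needed.

**Lemma 3.** *For every smooth $G$ and every state $g$,*

$$
\|\mathcal R(G)\|\le C\{M_2(G)+M_1(G^e)\}, \tag{19}
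$$

$$
|\langle\mathcal R(G),g\rangle|\le C\{M_2(G)+M_1(G^e)\}|g|_1+CM_3(G)\|g\| . \tag{20}
$$

*Proof.* The first bound follows from (14) and Lemma 1(ii). For the second, let $Z$ be the site field of $g$. On each link in (14), replace $g$ by the constant $\bar Z=\frac12(Z(y)+Z(y-c))$. The error is bounded by the first term in (20), and the covariance disappears. By (17), up to an error $CM_3(G)\|g\|$, the remaining summand is

$$
S(y,c)=h^2w_c\{\bar Z_{-c}L_cG_{-c}-\bar Z_cL_cG_c\},
$$

evaluated at $h(y-c/2)$. It has the antisymmetry required in (18). The difference in (18) falls either on $\bar Z$, giving $CM_2(G)|g|_1$, or on $\nabla^2G$, giving $CM_3(G)\|g\|$. ∎

## 4. Convergence to the Navier–Stokes Equations

We now fix $\Omega_1$ and $\Omega_2$ with rates in $(0,2)$. Let $(u,p)$ be a $C^\infty$ solution on $\mathbb T^d\times[0,t_f]$ of

$$
u_t+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad\nabla\cdot u=0,\qquad\int p=0 . \tag{21}
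$$

We extend $u$ and $p$ smoothly to a slightly longer time interval. A fine step has duration $h^2$, so cycle $n$ begins at $t_n=2nh^2$. Constants may now depend on $u$, $p$ and $t_f$. For states, $O(\cdot)$ refers to the norm (5).

### 4.1. The Residuals

With $D=c\cdot\nabla$, we use the first two terms of the usual expansion [12],

$$
F=hF_1+h^2F_2,\qquad F_1=3c\cdot u,\qquad F_2=3p+q(u)-\tau DF_1 . \tag{22}
$$

Here $F_1$ is odd and $F_2$ is even. Let $F^\pm(t)$ be the samples (13) of $F(\cdot,t)$. The predicted values before and after a collision at time $t$ are $\hat f^\pm(x,t)=F^\pm(x,t\pm h^2\ell_x/2)$. The residuals are

$$
\sigma=\hat f^+-\mathcal C(\hat f^-),\qquad r=\mathcal R(F),\qquad R=r+T\sigma . \tag{23}
$$

**Lemma 4.** *On each lattice, uniformly for $t\in[0,t_f]$,*

$$
\sigma=h^3\sigma_3+h^4\sigma_4+O(h^5), \tag{24}
$$

*where $\sigma_3,\sigma_4$ are bounded, $\sigma_3$ is odd, $P\sigma_3=0$, and $\sigma_4$ is even. For every constant state $E=PE$,*

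$$
|\langle R,E\rangle|\le Ch^5|E| . \tag{25}
$$

*The same statements hold for $\partial_t\sigma$ and $\partial_tR$.*

*Proof.* At a fixed physical point, $\sigma$ is smooth in $h$, and changing the sign of $h$ changes $\sigma$ to $J\sigma$. Its Taylor coefficients $\sigma_k$ therefore have parity $(-1)^k$. Clearly $\sigma_0=\sigma_1=0$. Since $\nabla\cdot u=0$, (3) gives

$$
\sigma_2=\ell DF_1-(\tau+\ell/2)\Omega DF_1=0 .
$$

Next, $P\sigma=P(\hat f^+-\hat f^-)$, so (1) and (21) give

$$
P\sigma_3=\ell P(\partial_tF_1+DF_2)=3\ell\,c\cdot(u_t+u\cdot\nabla u+\nabla p-\nu\Delta u)=0 .
$$

For (25), we use $T^*E=E$ to write

$$
\langle R,E\rangle=\langle(\hat f^+-F^+)-(\hat f^--F^-),E\rangle
=h^{2+d}\sum_xV_x(\partial_tF(hx),E)+O(h^5)|E| .
$$

By (4), the weights $h^dV_x$ give a second order quadrature rule, uniformly in $A$. Since $\partial_tF=O(h)$, replacing the sum by an integral costs $O(h^5)|E|$. The integral vanishes because $\int p$ and $\int u$ are constant in time. All of these expansions can be differentiated in $t$. ∎

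### 4.2. The Steady Corrector

A residual of size $h^3$ is too large to accumulate over $O(h^{-2})$ cycles. We remove it by (T3).

**Lemma 5.** *There are states $z(t)$ and $\bar R(t)$, $0\le t\le t_f$, such that*

$$
(I-TK)z+R=\bar R,\qquad\|\bar R\|\le Ch^5,\qquad\|z\|+\|\partial_tz\|\le Ch^3 . \tag{26}
$$

*Proof. Step 1: Existence and the energy estimate.* By Lemma 2 there is a unique $z\in\mathcal H_0$ for which $\bar R=(I-TK)z+R$ is orthogonal to $\mathcal H_0$ in $\langle\cdot,\cdot\rangle$. Orthogonality means that $\bar R(x)=\ell_xE$ for a constant $E=PE$. Testing with $E$ gives $|E|^2=\langle R,E\rangle$, so (25) gives the bound on $\bar R$.

We have $M_2(F)+M_1(F^e)\le Ch^3$ and $M_3(F)\le Ch^4$. By (16), (20), (24) and the Poincaré inequality,

$$
|\langle R,z\rangle|\le|\langle r,z\rangle|+|\langle\sigma,T^*z\rangle|\le Ch^3|z|_1+Ch^4\|z\|\le Ch^3|z|_1 .
$$

Lemma 2 then gives

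$$
|z|_1\le Ch^3 . \tag{27}
$$

The Poincaré inequality would now give only $\|z\|\le Ch^2$. We gain the missing order by duality.

*Step 2: The dual field.* Let $Z$ be the site field of $z$, and let $0<\delta<\frac12$ be a constant chosen below. Let $Z_\delta=\rho_\delta+3c\cdot j_\delta$ be the trigonometric polynomial formed from the discrete Fourier modes $e^{2\pi ik\cdot\xi}$ of $Z$ with $|k|\le\delta/h$. It has zero mean, and $\|Z-Z_\delta\|\le C\delta^{-1}|z|_1$. We solve the periodic Stokes problem

$$
-\nabla\pi-\nu(\Delta\phi+2\nabla\nabla\cdot\phi)=j_\delta,\qquad-\nabla\cdot\phi=h\rho_\delta, \tag{28}
$$

for $\phi$ and $\pi$ of zero mean. Fourier series give

$$
\|\phi\|_{H^2}+\|\pi\|_{H^1}\le C(\|j_\delta\|_{L^2}+h\|\rho_\delta\|_{H^1})\le C\|z\| .
$$

Set

$$
\Phi=\Phi_0+h\Phi_1,\qquad\Phi_0=3c\cdot\phi,\qquad\Phi_1=3\pi+\tau D\Phi_0 .
$$

Then $\Phi_0=P\Phi_0$ is odd and $\Phi_1$ is even.

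A trigonometric polynomial $g$ with these frequencies satisfies $h\|\nabla g\|_{L^2}\le C\delta\|g\|_{L^2}$. Sobolev's inequality on cubes of side $8h$ then gives $M_0(g)\le C\|g\|_{L^2}$. Hence

$$
\begin{gathered}
M_k(\Phi_0)\le Ch^k\|z\|\ \ (k\le2),\qquad M_k(\Phi_1)\le Ch^k\|z\|\ \ (k\le1),\\
M_2(\Phi)+M_1(\Phi^e)\le Ch^2\|z\|,\qquad M_3(\Phi)\le C\delta h^2\|z\| .
\end{gathered} \tag{29}
$$

Since $T^*=JTJ$,

$$
T^*\Phi^-=\Phi^+-J\mathcal R(J\Phi). \tag{30}
$$

*Step 3: Testing the operator.* By (30),

$$
\langle(I-TK)z,\Phi^-\rangle=\langle z,\Phi^--K\Phi^+\rangle+\langle JKz,\mathcal R(J\Phi)\rangle .
$$

By (16), (20) and (29), the last term is at most $Ch^2\|z\|(|z|_1+\delta\|z\|)$ in absolute value.

For the first term, Taylor expansion with (1) and (28) gives

$$
P(\Phi^--K\Phi^+)=-\ell hPD\Phi+O(M_3(\Phi))=\ell h^2Z_\delta+O(\delta h^2\|z\|),
$$

$$
P^\perp(\Phi^--K\Phi^+)=h\{(\tau+\ell/2)\Omega-\ell P^\perp\}D\Phi_0+O(h^2\|z\|).
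$$

By (3), the operator in braces annihilates the contribution of the traceless part of $\nabla\phi$. The trace is $-h\rho_\delta$, so the second line is $O(h^2\|z\|)$. It is paired with $P^\perp z$, whose norm is at most $C|z|_1$.

Finally, $M_1(Z_\delta)\le C\delta\|z\|$ and $\sum_y\mu_y(x)=V_x$ give

$$
h^d\sum_xV_x(z(x),Z_\delta(hx))=h^d\sum_y(Z(y),Z_\delta(hy))+O(\delta\|z\|^2)=\|Z_\delta\|^2+O(\delta\|z\|^2).
$$

Altogether,

$$
h^2\|Z_\delta\|^2\le|\langle\bar R-R,\Phi^-\rangle|+Ch^2\|z\|(|z|_1+\delta\|z\|). \tag{31}
$$

*Step 4: Testing the residual.* We show that

$$
|\langle\bar R-R,\Phi^-\rangle|\le Ch^5\|z\| . \tag{32}
$$

The term with $\bar R$ is covered by Step 1. By (19), (29) and (30),

$$
T^*\Phi^-=\Phi_0+h(\Phi_1+\tfrac\ell2D\Phi_0)+O(h^2\|z\|).
$$

The coefficient of $h$ is even, so it is orthogonal to $\sigma_3$. The field $\Phi_0$ is orthogonal to $\sigma_3$ because $P\sigma_3=0$, and to $\sigma_4$ by parity. Thus $\langle T\sigma,\Phi^-\rangle=O(h^5\|z\|)$.

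For $\langle r,\Phi^-\rangle$ we use (14). Replacing $[\Phi_{-c}]_b$ by $\Phi_{-c}(\xi_b)$ costs $Ch^3M_2(\Phi)\le Ch^5\|z\|$. Products of equal parity then cancel, and the first two terms in the braces of (14) become

$$
-2h^2\{\epsilon_b(F_1)\Phi_1+\epsilon_b(F_2)\Phi_0\},
$$

with all fields taken at velocity $c$. The third term is $2h^2\operatorname{Cov}_b(F_2,-\Phi_0+h\Phi_1)$. By Lemma 1(ii), (17) and (29),

$$
\langle r,\Phi^-\rangle=h^{4+d}\sum_bS(b)+O(h^5\|z\|),
$$

where

$$
S(y,c)=-2w_c\{\Phi_1L_cF_1+\Phi_0L_cF_2+\nabla F_2\cdot\Sigma_c\nabla\Phi_0\}
$$

is evaluated at $h(y-c/2)$. The expression in braces is odd in $c$, so (18) applies. By (29) and the Cauchy–Schwarz inequality, $|h^d\sum_bS(b)|\le Ch\|z\|$. This proves (32).

*Step 5: Conclusion.* From (16), (27), (31) and (32),

$$
\|z\|^2\le C\|Z_\delta\|^2+C\delta^{-2}h^6\le Ch^3\|z\|+C\delta\|z\|^2+C\delta^{-2}h^6,
$$

with $C$ independent of $\delta$. Choosing $\delta$ small gives $\|z\|\le Ch^3$.

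The map from $R$ to $z$ is linear and independent of time. The argument used only (24), (25) and the smoothness and parity of $F_1,F_2$. These properties also hold for the time derivatives, so $\|\partial_tz\|\le Ch^3$. ∎

### 4.3. The Error Estimate

With the corrector in hand, the energy balance of Sec. 2.5 gives the main result.

**Theorem 5.** *Let the rates lie in $(0,2)$, and let $(u,p)$ be a smooth solution of (21). Suppose that the initial state is within $C_0h^3$, in the norm (5), of*

$$
3h\,c\cdot u+h^2\big\{3p+q_c(u)-3(\tau+\ell_x/2)(c\cdot\nabla)(c\cdot u)\big\},
$$

*evaluated at $(hx,0)$. Then there are $C,h_0>0$, independent of $A$, such that for $h\le h_0$ and every admissible $A$ the nonlinear scheme is well defined for $t_n\le t_f$, and*

$$
\Big\|\frac{j(f^n)}{h}-u(t_n)\Big\|\le Ch^2,\qquad\Big\|\frac{\rho(f^n)}{3h^2}-p(t_n)\Big\|\le Ch .
$$

*The norms are the discrete $L^2$ norms over all nodes, with weights $h^dV_x$.*

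*Proof.* Let $z^+=Kz-\sigma$. We compare the values before and after each collision with

$$
\tilde f^-=\hat f^-+z,\qquad\tilde f^+=\hat f^++z^+=\mathcal C(\hat f^-)+Kz .
$$

At the start of cycle $n$ the comparison state $\tilde f^n$ is $\tilde f^-(t_n)$, except that on interface links we set

$$
\tilde s_b=F_c(\xi_b,t_n-h^2)+z_c(y,t_n).
$$

This is the value that corresponds to the preceding coarse step. By Lemma 5, $\tilde f^n=\hat f^-(t_n)+O(h^3)$.

We first check that the comparison values satisfy the operations other than collisions up to $O(h^5)$. The time derivatives of $z$, $z^+$ and $r$ are $O(h^3)$, so these three states can be frozen at $t_n$ throughout the cycle. For $|t-t_n|\le2h^2$, (26) then gives

$$
F^-(t)+z(t_n)=T\{F^+(t)+z^+(t_n)\}+O(h^5). \tag{33}
$$

At $t=t_n+h^2/2$ and $t=t_n+3h^2/2$, this is streaming within $A$. At $t=t_n+h^2$, its interface components give

$$
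\tilde m_b=F_c(\xi_b,t_n+h^2)+z_c(y,t_n)+O(h^5).
$$

Linear interpolation of $F$ over times of order $h^2$ has error $O(h^5)$. Steps 2 and 3 of the cycle therefore give the required samples at $t_n-h^2/2$ and $t_n+h^2/2$, and Step 4 gives the next value of $\tilde s_b$. Likewise, the two outgoing fine samples average to the sample at $t_n+h^2$. So (33) at that time gives (8).

Now let $e$ denote the computed value minus the comparison value, at any stage. Assume inductively that $\|e^n\|\le h^{1+d/2}$. Since $V_x\ge4^{-d}$ and $d\le3$, both $e^n$ and $z$ are pointwise $O(h)$. The same then holds at each of the finitely many stages of the cycle, so $1+\rho\ge\frac12$ for small $h$. At a collision,

$$
e^*=Ke+\Omega\{N(f)-N(\hat f^-)\},\qquad|N(f)-N(\hat f^-)|\le Ch(|e|+|z|).
$$

The nonlinear term lies in the range of $P^\perp$, where $K$ is a strict contraction. Young's inequality gives

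$$
|e^*|^2\le|e|^2+Ch^2(|e|^2+|z|^2).
$$

The errors at all stages are consequently bounded in norm by $C(\|e^n\|+h^4)$.

Between collisions, the errors satisfy the linear operations of the cycle with defects $O(h^5)$. Applying the balances (9) and (10) to them, and using $\|z\|\le Ch^3$, we get

$$
\|e^{n+1}\|^2\le(1+Ch^2)\|e^n\|^2+Ch^5\|e^n\|+Ch^8\le(1+Ch^2)\|e^n\|^2+Ch^8 .
$$

Since $\|e^0\|\le Ch^3$, Gronwall's inequality gives $\|e^{n+1}\|\le Ch^3$ for $t_{n+1}\le t_f$. For small $h$ this is less than $h^{1+d/2}$, which closes the induction.

Thus $f^n=\hat f^-(t_n)+O(h^3)$. The momentum and density perturbation of $\hat f^-$ are $hu+O(h^3)$ and $3h^2p+O(h^3)$, and the result follows. ∎

**Remark 2.** These are the orders proved for a uniform lattice in [12]. The set $A$ may change with $h$, and the estimate holds even if a fixed fraction of all sites lies next to an interface.

## 5. Summary

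Locally refined lattice Boltzmann methods have long been used without a convergence theory. We constructed an explicit two-level coupling with local time steps that conserves mass and momentum, is linearly energy stable down to zero viscosity, and converges to the incompressible Navier–Stokes equations with second order accuracy in the velocity.

Stability comes from counting the overlap once (T1), so that the energy leaving one lattice can be matched with the energy entering the other. Accuracy comes from reflecting the part of the coarse data that interpolation discards (T2). The reflection makes linear flows exact, which conservative averaging of separate populations cannot do on these lattices. A steady corrector (T3) then gives an error bound that is independent of the geometry of the refined region.

The convergence theorem covers two levels and smooth periodic flows in diffusive scaling, and its constant depends on the viscosity. The viscosity-independent energy bound concerns the linearization at rest. We make no claim about accuracy at fixed Mach number or about positivity of the populations for general data.

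## References

[1] O. Filippova and D. Hänel. Grid refinement for lattice-BGK models. *J. Comput. Phys.* 147:219–228, 1998.

[2] A. Dupuis and B. Chopard. Theory and applications of an alternative lattice Boltzmann grid refinement algorithm. *Phys. Rev. E* 67:066707, 2003.

[3] D. Lagrava, O. Malaspinas, J. Latt and B. Chopard. Advances in multi-domain lattice Boltzmann grid refinement. *J. Comput. Phys.* 231:4808–4822, 2012.

[4] H. Chen, O. Filippova, J. Hoch, K. Molvig, R. Shock, C. Teixeira and R. Zhang. Grid refinement in lattice Boltzmann methods based on volumetric formulation. *Physica A* 362:158–167, 2006.

[5] M. Rohde, D. Kandhai, J. J. Derksen and H. E. A. van den Akker. A generic, mass conservative local grid refinement technique for lattice-Boltzmann schemes. *Int. J. Numer. Meth. Fluids* 51:439–468, 2006.

[6] S. M. Guzik, T. H. Weisgraber, P. Colella and B. J. Alder. Interpolation methods and the accuracy of lattice-Boltzmann mesh refinement. *J. Comput. Phys.* 259:461–487, 2014.

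[7] S. A. Hosseini, R. M. Strässle and I. V. Karlin. Conservative local grid refinement for the vectorial lattice Boltzmann method. arXiv:2609.35529, 2026.

[8] T. Astoul, G. Wissocq, J.-F. Boussuge, A. Sengissen and P. Sagaut. Analysis and reduction of spurious noise generated at grid refinement interfaces with the lattice Boltzmann method. arXiv:2004.11863, 2020.

[9] A. Schukmann, A. Schneider, V. Haas and M. Böhle. Analysis of hierarchical grid refinement techniques for the lattice Boltzmann method by numerical experiments. *Fluids* 8:103, 2023.

[10] M. K. Banda, W.-A. Yong and A. Klar. A stability notion for lattice Boltzmann equations. *SIAM J. Sci. Comput.* 27:2098–2111, 2006.

[11] M. Junk and W.-A. Yong. Weighted $L^2$-stability of the lattice Boltzmann method. *SIAM J. Numer. Anal.* 47:1651–1665, 2009.

[12] M. Junk and Z. Yang. Convergence of lattice Boltzmann methods for Navier–Stokes flows in periodic and bounded domains. *Numer. Math.* 112:65–87, 2009.

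[13] K. Koike. Optimal error estimates for the half-way bounce-back lattice Boltzmann method for the Stokes equations. arXiv:2608.27926, 2026.

[14] T. Bellotti, L. Gouarin, B. Graille and M. Massot. Multiresolution-based mesh adaptation and error control for lattice Boltzmann methods with applications to hyperbolic conservation laws. arXiv:2102.12163, 2021.

[15] D. A. Kopriva, J. Nordström and G. J. Gassner. On the theoretical foundation of overset grid methods for hyperbolic problems: Well-posedness and conservation. arXiv:2105.04664, 2021.

[16] K. Mattsson and M. H. Carpenter. Stable and accurate interpolation operators for high-order multiblock finite difference methods. *SIAM J. Sci. Comput.* 32:2298–2320, 2010.

[17] I. Ginzburg, F. Verhaeghe and D. d'Humières. Two-relaxation-time lattice Boltzmann scheme: About parametrization, velocity, pressure and mixed boundary conditions. *Commun. Comput. Phys.* 3:427–478, 2008.

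[18] M. F. Wheeler. A priori $L_2$ error estimates for Galerkin approximations to parabolic partial differential equations. *SIAM J. Numer. Anal.* 10:723–759, 1973.

[19] P. G. Ciarlet. *The Finite Element Method for Elliptic Problems.* North-Holland, 1978.

[20] M. J. Berger and P. Colella. Local adaptive mesh refinement for shock hydrodynamics. *J. Comput. Phys.* 82:64–84, 1989.

[21] P. J. Dellar. An interpretation and derivation of the lattice Boltzmann method using Strang splitting. *Comput. Math. Appl.* 65:129–141, 2013.
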